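\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fri}{\mathfrak i}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ga}{\operatorname{Ga}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{An elementary construction of oper structures on the punctured disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frenkel and Zhu that, for a
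connected reductive complex group $G$, each $G$-connection on the formal
punctured disc is gauge equivalent to an oper. We show by linear algebra
that every gauge class contains a coset of the pro-nilpotent radical of a
parahoric subalgebra. Modulo this radical the derivative term of a gauge
transformation can be ignored, and the result follows from Kostant's slice
theorem.
\end{abstract}

\maketitle

\section{Introduction}

Put $F=\C(\!(t)\!)$, $\OO=\C[[t]]$ and $D^\times=\operatorname{Spec}F$, and
fix a connected reductive group $G$ over $\C$ with Lie algebra $\g$. Frenkel
and Zhu \cite{FZ} showed that all flat $G$-bundles on $D^\times$ come from
opers. The purpose of this note is to derive their theorem from classical
facts about algebraic groups.

We write a connection as $\delta+A$, where $\delta=t\partial_t$ and
$A\in\g(F)$. An element $g\in G(F)$ transforms $A$ into
\[
\Ga_g(A)=\Ad_g(A)-(\delta g)g^{-1}.
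\]
The orbits of this action will be called \emph{gauge classes}. They form the
set $\mathrm{Loc}_G(D^\times)$ of flat $G$-bundles on $D^\times$ up to
isomorphism.

Fix a Borel subgroup $B=TN$ of $G$, with maximal torus $T$ and unipotent
radical $N$, and let $\fb=\ft\oplus\fn$ be its Lie algebra. For each simple
root $\alpha_i$ pick a non-zero $f_i\in\g_{-\alpha_i}$, and put
\[
\Omega=\Big\{\sum_i\psi_if_i+v\;\Big|\;\psi_i\in F^\times,\ v\in\fb(F)\Big\}.
\]
This set is preserved by both the gauge action and the adjoint action of
$B(F)$. Its quotient by the former is the set $\mathrm{Op}_G(D^\times)$ of
\emph{opers} \cite{BD}. (In \cite{FZ} the derivation is $\partial_t$. One
passes to our convention by multiplying $A$ by $t$, which preserves
$\Omega$.)

\begin{thm}[Frenkel--Zhu]\label{main}
Every gauge class meets $\Omega$. In other words, the natural map
$\mathrm{Op}_G(D^\times)\to\mathrm{Loc}_G(D^\times)$ is surjective.
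\end{thm}

The theorem is needed in the approach of Frenkel and Gaitsgory \cite{FG} to
the local geometric Langlands correspondence, where a category is attached to
a flat bundle by first choosing an oper structure on it.

Here is the idea of the proof. A generic element of $\g(F)$ can be brought
into $\Omega$ by the \emph{adjoint} action of some $g\in G(F)$. By the Iwasawa
decomposition, $g$ may be taken in $G(\OO)$, and then $(\delta g)g^{-1}$ is
small. So it suffices to find a representative of the gauge class which can be
perturbed by errors of this size without leaving the class. Theorem
\ref{coset} provides one, once size is measured by a suitable Moy--Prasad
filtration.

\begin{rmk}
For $GL_n$, Theorem \ref{main} amounts to the cyclic vector lemma \cite{D}.
For general $G$ we know of two earlier proofs. That of \cite{FZ} bounds the
dimension of a deformed affine Springer fiber using the canonical form of a
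connection \cite{BV}, and then applies the method of Kazhdan and Lusztig
\cite{KL}, based on the action of the affine Weyl group on the homology of the
affine flag variety. A parahoric version along these lines is given in
\cite{HHSZ}. The second proof is due to Arinkin \cite[\S7]{Ar}. It starts from
his theorem on possibly degenerate opers over a projective curve, which rests
on the geometry of moduli stacks of connections and on Drinfeld's
compactification. None of these tools is used below. On the other hand, we do
not recover the results of \cite{FZ} on deformed affine Springer fibers, or the
global theorem of \cite{Ar}. For $q$-difference connections, see \cite{KS}.
\end{rmk}

\begin{rmk}
Several of our ingredients have a history. Lemma \ref{adjoint} is a standard
consequence of the work of Kostant \cite{Ko} and Steinberg \cite{St}.
Proposition \ref{open} is the known finite determinacy of formal connections
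(cf.\ \cite{BV}); we include a direct proof. The strategy of minimizing a depth
over the building, and of moving the base point when a leading term is
nilpotent, is due to Moy and Prasad \cite{MP}. Bremer and Sage \cite{BS2}
adapted it to connections, and the shift by $x$ in Lemma \ref{cong}(b) comes
from their work. They minimize the order of the pole, whereas we minimize the
order of the perturbations that preserve the gauge class. For
$GL_n$-connections containing a regular stratum, a form of Theorem \ref{coset}
appears in \cite[\S2]{BS1}.
\end{rmk}

\section{The analogue of the main theorem for the adjoint action}

The center of $\g$ is contained in $\fb$, and gauge transformations from the
derived group of $G$ do not affect the central component of $A$. It is
therefore enough to prove Theorem \ref{main} for the derived group, and we
assume henceforth that $G$ is semisimple.

\begin{lem}\label{adjoint}
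If $Y\in\g(F)$ is regular semisimple, then $Y\in\Ad_g(\Omega)$ for some
$g\in G(F)$.
\end{lem}

\begin{proof}
By Kostant's theorem \cite{Ko}, $\sum_if_i+\fb$ contains an affine subspace
that maps isomorphically onto $\operatorname{Spec}\C[\g]^G$. Hence there is
$Y'\in\Omega$ on which all invariant polynomials take the same values as on
$Y$. As $Y$ is regular semisimple, $Y$ and $Y'$ are conjugate over
$\overline F$, and the centralizer of $Y$ is an $F$-torus $S$. Thus
$\{g\mid\Ad_gY'=Y\}$ is an $S$-torsor, and it remains to recall why
$H^1(F,S)=0$.

By Hilbert's Theorem 90, $H^1(F,S)$ is killed by the degree $n$ of a splitting
field of $S$. Since $\operatorname{Gal}(\overline F/F)\cong\widehat\Z$, we have
$H^2(F,S[n])=0$. So multiplication by $n$ on $H^1(F,S)$ is also surjective,
and the group vanishes.
\end{proof}

\section{Moy--Prasad lattices in a gauge class}

Let $\ft_\R\subset\ft$ be the real span of the coroots, and let $x\in\ft_\R$.
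If $\alpha$ is a root or zero, with $\g_0=\ft$, we give the elements of
$t^n\g_\alpha$ the \emph{degree} $n+\alpha(x)$. Degrees add under the bracket
and form a discrete subset of $\R$. For $s\in\R$, the Moy--Prasad lattices
\[
\g_{x,s}\supset\g_{x,s+}
\]
consist of the series in $\g(F)$ all of whose terms have degree $\ge s$,
respectively $>s$. For instance, $\g_{0,n}=t^n\g(\OO)$ for $n\in\Z$. For
$A\in\g(F)$ we let $\nabla_A=\delta+\ad A$, a derivation of the Lie algebra
$\g(F)$. Note that $\nabla_x$ multiplies a term of degree $d$ by $d$.

Let $I^+\subset G(\OO)$ be the preimage of $N$. This is a pro-unipotent group,
so $I^+=\exp(\fri)$, where $\fri=\fn+t\g(\OO)$. Choose representatives in
$G(\C)$ for the elements $w$ of the Weyl group $W$, and denote them by the same
letters. We have $G(F)=G(\OO)B(F)$ because $G/B$ is projective. Together with
the Bruhat decomposition of $G(\C)$, this gives
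\begin{equation}\label{iwasawa}
G(F)=\bigcup_{w\in W}I^+wB(F).
\end{equation}
For $x$ in the compact alcove
\[
\Delta=\{x\in\ft_\R\mid 0\le\alpha(x)\le1\text{ for all positive roots }\alpha\}
\]
we have $\g_{x,0+}\subset\fri\subset\g_{x,0}$. In particular, for such $x$ the
adjoint action of $I^+$ preserves each $\g_{x,s}$ and $\g_{x,s+}$.

We will need two congruences for the gauge action.

\begin{lem}\label{cong}
Let $x\in\Delta$ and $A\in\g(F)$.
\begin{enumerate}
\item[(a)] If $Y\in\g_{x,s}$ and $X\in\g_{x,0+}$ satisfy
$\nabla_AX\equiv Y \bmod \g_{x,s+}$, then
\[
\Ga_{\exp X}(A+Y)\equiv A \mod \g_{x,s+}.
\]
\item[(b)] If $k\in I^+$, then
\[
\Ga_k(x+A)\equiv x+\Ad_k(A) \mod \g_{x,0+}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $X\in\fri$ and $Z\in\g(F)$, expanding $e^{\ad X}(\delta+Z)$ gives
\begin{equation}\label{exp}
\Ga_{\exp X}(Z)=Z-\sum_{m\ge0}\frac{(\ad X)^m(\nabla_ZX)}{(m+1)!}.
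\end{equation}
For (a), take $Z=A+Y$. Then $\nabla_ZX=\nabla_AX+[Y,X]\equiv Y$ modulo
$\g_{x,s+}$, and the terms with $m\ge1$ lie in $\g_{x,s+}$. For (b), write
$k=\exp X$ and take $Z=x$. Since $\nabla_x$ kills the terms of degree zero,
$\nabla_xX\in\g_{x,0+}$, and so $\Ga_k(x)\in x+\g_{x,0+}$. Finally,
$\Ga_k(x+A)=\Ga_k(x)+\Ad_k(A)$.
\end{proof}

The key step is the following statement, which makes no reference to opers.

\begin{thm}\label{coset}
Every gauge class contains a coset $A+\g_{x,0+}$ for some $x\in\Delta$.
\end{thm}

\begin{proof}[Proof that Theorem \ref{coset} implies Theorem \ref{main}]
Let $\cC$ be a gauge class and $A+\g_{x,0+}\subset\cC$, with $x\in\Delta$. Pick
a regular $h\in\ft$. The discriminant of $Y=A-x+c\,th$ is a polynomial in $c$
with non-zero leading coefficient, so $Y$ is regular semisimple for some
$c\in\C$. As $th\in\g_{x,0+}$, we have
\[
x+Y+\g_{x,0+}\subset\cC .
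\]
By Lemma \ref{adjoint}, \eqref{iwasawa} and the $\Ad B(F)$-invariance of
$\Omega$, we can write $Y=\Ad_k\Ad_w(Z)$ with $k\in I^+$, $w\in W$ and
$Z\in\Omega$. Put $Z'=\Ad_{w^{-1}}(x)+Z$. This element lies in $\Omega$, since
$\Ad_{w^{-1}}(x)\in\ft$. Because $w$ is constant, Lemma \ref{cong}(b) gives
\[
\Ga_{kw}(Z')=\Ga_k(x+\Ad_wZ)\in x+Y+\g_{x,0+}\subset\cC .
\]
Hence $Z'\in\cC\cap\Omega$.
\end{proof}

Theorem \ref{coset} will be deduced from two propositions. The first supplies
a coset of some lattice, and the second lowers its depth.

\begin{prop}\label{open}
The gauge class of any $A\in\g(F)$ contains $A+t^n\g(\OO)$ for all large $n$.
\end{prop}

\begin{prop}\label{descent}
Let $x\in\Delta$ and $s>0$. A gauge class that contains a coset of
$\g_{x,s+}$ also contains a coset of $\g_{y,r+}$ for some $y\in\ft_\R$ and
$0\le r<s$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{coset}]
Given a gauge class $\cC$, let $\Sigma\subset\ft_\R\times[0,\infty)$ be the set
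of pairs $(x,s)$ such that $\cC$ contains a coset of $\g_{x,s+}$. It is
non-empty by Proposition \ref{open}.

The set $\Sigma$ is closed. Indeed, for each $\alpha$, the least integer $n$
with $n+\alpha(x)>s$ still satisfies this inequality when $(x,s)$ is slightly
perturbed. So $\g_{x,s+}\subset\g_{x',s'+}$ for all $(x',s')$ near $(x,s)$, and
if one such $(x',s')$ is in $\Sigma$, then so is $(x,s)$.

Next, $\Ga_g$ takes a coset of a lattice $L$ to a coset of $\Ad_g(L)$. For
$w\in W$ and $\mu$ in the coroot lattice,
\[
\Ad_w(\g_{x,s+})=\g_{wx,s+},\qquad \Ad_{t^\mu}(\g_{x,s+})=\g_{x-\mu,s+}.
\]
Thus $\Sigma$ is stable under the affine Weyl group acting on $\ft_\R$. Each
orbit in $\ft_\R$ meets the compact set $\Delta$. It follows that $s$ attains
its minimum on $\Sigma$ at a point $(x,s)$ with $x\in\Delta$. By Proposition
\ref{descent}, this minimum is zero.
\end{proof}

\section{Proof of Proposition \ref{open}}

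Write $\nabla=\nabla_A$ and $d=\dim\g$. Choose $c\ge0$ such that
$\nabla^i(\g)\subset t^{-c}\g(\OO)$ for $0\le i\le d$. We claim that for all
large $n$
\begin{equation}\label{solve}
t^n\g(\OO)\subset\nabla\big(t^{n-c}\g(\OO)\big)+t^{n+1}\g(\OO).
\end{equation}

Let $e$ run through a basis of $\g$. The vectors $e,\nabla e,\dots,\nabla^de$
are dependent over $F$, so $\sum_ia_i\nabla^ie=0$ for some $a_i\in\OO$ such
that the polynomial $p(z)=\sum_ia_i(0)z^i$ is non-zero. For $u\in t^n\OO$ and
$1\le i\le d$, the Leibniz rule gives
\[
u\nabla^ie\equiv(-\delta u)\nabla^{i-1}e\equiv\dots\equiv
\big((-\delta)^iu\big)e \mod \nabla\big(t^{n-c}\g(\OO)\big).
\]
Taking $u=t^na_i$ and summing over $0\le i\le d$, we find that
$\nabla(t^{n-c}\g(\OO))$ contains
\[
\sum_i(-\delta)^i(t^na_i)\,e\in p(-n)\,t^ne+t^{n+1}\g(\OO).
\]
Since $p(-n)\ne0$ for large $n$, this proves \eqref{solve}.

Fix $n_0>c$ such that \eqref{solve} holds for $n\ge n_0$. Let $n\ge n_0$ and
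$A_n\in A+t^n\g(\OO)$. By \eqref{solve} and Lemma \ref{cong}(a) with $x=0$,
there is $X_n\in t^{n-c}\g(\OO)$ such that
\[
A_{n+1}=\Ga_{\exp X_n}(A_n)\in A+t^{n+1}\g(\OO).
\]
Repeat this step indefinitely. The product $\cdots\exp(X_{n+1})\exp(X_n)$
converges $t$-adically in $G(\OO)$, and it transforms $A_n$ into $A$. \qed

\section{Proof of Proposition \ref{descent}}

Let $\cC$ be a gauge class containing $A+\g_{x,s+}$, where $x\in\Delta$ and
$s>0$. Write $\nabla=\nabla_A$, and put
\[
M=\nabla(\g_{x,s})+\g_{x,s+}.
\]
Since $s>0$, Lemma \ref{cong}(a) shows that each element of
$A+(M\cap\g_{x,s})$ is gauge equivalent to an element of $A+\g_{x,s+}$.
Therefore
\begin{equation}\label{enlarge}
A+(M\cap\g_{x,s})\subset\cC .
\end{equation}
We will use duality to show that $M$ is large.

Let $\kappa$ be the Killing form of $\g(F)$, and let $\langle\xi,Y\rangle$ be
the constant term of $\kappa(\xi,Y)\in F$. This pairing is $\Ad G(F)$-invariant
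and puts the terms of degrees $d$ and $-d$ in perfect duality. It identifies
$\g_{x,-s}$ with the full linear dual of $\g(F)/\g_{x,s+}$. As $M$ contains
$\g_{x,s+}$, it follows that $M=(M^\perp)^\perp$. Moreover, the series
\[
\kappa(\nabla\xi,Y)+\kappa(\xi,\nabla Y)=\delta\kappa(\xi,Y)
\]
has no constant term, so $\nabla$ is skew-adjoint. Hence
\begin{equation}\label{perp}
M^\perp=\{\xi\in\g_{x,-s}\mid\nabla\xi\in\g_{x,(-s)+}\}.
\end{equation}
For $\xi\in M^\perp$, let $\bar\xi$ be its component of degree $-s$. Let
$\fu\subset\g(F)$ be the Lie subalgebra over $F$ generated by all the
$\bar\xi$.

\begin{lem}\label{nilp}
There are $k\in I^+$ and $w\in W$ such that $\fu\subset\Ad_{kw}\fn(F)$.
\end{lem}

\begin{proof}
Take $m\ge1$ and $\xi_1,\dots,\xi_m\in M^\perp$, and consider the trace over
$F$
\[
\tau=\tr(\ad\xi_1\cdots\ad\xi_m).
\]
In a basis of $\g$ consisting of weight vectors, an $F$-linear operator that
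raises degrees by exactly $r$ has its diagonal entries in $\C t^r$ (they are
zero if $r\notin\Z$). Thus $\tau$ is the sum of
\[
\bar\tau=\tr(\ad\bar\xi_1\cdots\ad\bar\xi_m)\in\C t^{-ms}
\]
and of higher powers of $t$. On the other hand, $\delta\tr P=\tr[\nabla,P]$ for
any $F$-linear operator $P$, and $[\nabla,\ad\xi]=\ad(\nabla\xi)$. So
\[
\delta\tau=\sum_{j=1}^m\tr(\ad\xi_1\cdots\ad(\nabla\xi_j)\cdots\ad\xi_m).
\]
By \eqref{perp}, the right-hand side involves only powers $t^n$ with $n>-ms$.
Hence $\delta\bar\tau=-ms\,\bar\tau$ vanishes. Since $s>0$, we get
$\bar\tau=0$.

The trace therefore vanishes on the non-unital associative $F$-algebra
generated by the operators $\ad\bar\xi$. If $P$ belongs to this algebra, then
$\tr P^j=0$ for all $j\ge1$, so $P$ is nilpotent. Thus $\fu$ consists of
nilpotent elements, and $U=\exp\fu$ is a connected unipotent subgroup of $G$
defined over $F$.

We now apply Borel's fixed point theorem in its rational form
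\cite[\S15]{Bo}: over a perfect field, a connected unipotent group acting on a
complete variety with a rational point fixes some rational point. So $U$ fixes
a point of $(G/B)(F)=G(F)/B(F)$. By \eqref{iwasawa}, this point has the form
$kwB$. Then $U\subset kwN(kw)^{-1}$, as required.
\end{proof}

With $k$ and $w$ as in the lemma, set
\[
L=\big(\Ad_w\fb(F)\cap\g_{x,s}\big)+\g_{x,s+}.
\]
Since $\Ad_k$ preserves the filtration, the lemma gives
\[
\Ad_{k^{-1}}(M^\perp)\subset\big(\Ad_w\fn(F)+\g_{x,(-s)+}\big)\cap\g_{x,-s}.
\]
The right-hand side is orthogonal to $L$, because $\kappa(\fn,\fb)=0$.
Therefore $\Ad_k(L)\subset M\cap\g_{x,s}$. Applying $\Ga_{k^{-1}}$ to
\eqref{enlarge}, we obtain
\[
\Ga_{k^{-1}}(A)+L\subset\cC .
\]

It remains to find a Moy--Prasad lattice of smaller depth inside $L$. Let
$\check\rho$ be the half-sum of the positive coroots and $\lambda=w\check\rho$.
Each $\alpha(\lambda)$ is an integer, and $\g_\alpha\subset\Ad_w\fb$ whenever
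$\alpha(\lambda)\ge0$. We claim that for small $\varepsilon\in(0,s)$
\[
\g_{x+\varepsilon\lambda,\,(s-\varepsilon)+}\subset L .
\]
A non-zero term of weight $\alpha$, of degree $d$ with respect to $x$, belongs
to the left-hand side exactly when
\[
d+\varepsilon\alpha(\lambda)>s-\varepsilon .
\]
The degrees are discrete and there are finitely many $\alpha$, so for small
$\varepsilon$ this forces $d\ge s$. If $d>s$, the term lies in $\g_{x,s+}$. If
$d=s$, then $\alpha(\lambda)>-1$, and the term lies in
$\Ad_w\fb(F)\cap\g_{x,s}$. The claim follows.

Thus Proposition \ref{descent} holds with $y=x+\varepsilon\lambda$ and
$r=s-\varepsilon$, and Theorems \ref{coset} and \ref{main} are
established. \qed

\end{document}
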